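\documentclass[a4paper]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zh}{\ZZ[\frac12]}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\id}{\textup{id}}
\newcommand{\G}{\textup{G}}
\newcommand{\TOP}{\textup{TOP}}
\newcommand{\Pin}{\textup{Pin}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ra}{\rightarrow}
\newcommand{\co}{\colon}
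\newcommand{\wt}{\widetilde}

\title[On non-linear similarity for quaternion groups]{On non-linear similarity for the quaternion groups \\ of order a power of $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the free real representations of the generalized quaternion groups up to stable topological equivalence. Two of them are equivalent exactly when their unit spheres are equivariantly homotopy equivalent and their restrictions to the cyclic subgroup of index $2$ are equivalent. We express this by explicit congruences. As a consequence we obtain the stable topological classification of the representations of every finite $2$-group, up to a factor of $2$ on the constituents of dihedral and semidihedral type.
\end{abstract}

\maketitle

\section*{Introduction}

A {\it non-linear similarity} is an equivariant homeomorphism between two non-isomorphic real representations of a finite group. The problem of classifying representations up to equivariant homeomorphism goes back to de Rham. There are no non-linear similarities for groups of odd order \cite{HsP,MR}. Cappell and Shaneson \cite{CS81} found the first examples for cyclic groups of order divisible by $4$, and they determined the stable classification rationally for all finite groups \cite{CS82}. The integral problem for cyclic groups was studied in \cite{CSSW,CSSWW} and, by bounded surgery, in the papers of Hambleton and Pedersen \cite{HP1,HP2}. The case of non-cyclic groups with periodic cohomology is listed as open in the survey \cite{Ham}. In this paper we solve the stable problem for the free representations of the quaternion $2$-groups.

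The question is one about spherical space forms. If $V$ is a free representation of $G$, then surgery theory classifies the manifolds homotopy equivalent to $S(V)/G$ by normal invariants and the $\rho$-invariant. For lens spaces see \cite[chapter 14E]{Wall} and, for fundamental group of order $2^K$, the paper of Macko and Wegner \cite{MW}. Two free representations are stably equivalent when the difference between their space forms disappears after multiplication by some other representation. So one has to find out which part of the $\rho$-invariant survives all such multiplications. As in \cite{MW}, the answer involves $2$-adic valuations of expressions in $f=(1+\chi)/(1-\chi)$.

Restriction to the cyclic subgroup of index $2$ gives necessary conditions for equivalence, and induction from it gives sufficient ones. The gap between the two grows exponentially with the order of the group. Our main contribution is a construction of similarities which closes this gap. It rests on the fact that, after multiplication by three copies of a sign representation, the relevant surgery obstructions of the cyclic subgroup extend to the quaternion group. We know of no earlier examples of non-linear similarities which are not obtained by induction from cyclic subquotients.

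We treat only the stable problem. For dihedral and semidihedral groups, whose faithful representations are not free, our result leaves a factor of $2$ undecided.

\section{Statement of results}

\begin{defn}
Real representations $V_1$, $V_2$ of a finite group $G$ are {\it stably equivalent} if $V_1 \oplus W$ and $V_2 \oplus W$ are $G$-homeomorphic for some representation $W$. The differences $V_1-V_2$ of such pairs form a subgroup $T(G) \subset RO(G)$. A representation $V$ is {\it free} if $G$ acts freely on its unit sphere $S(V)$.
\end{defn}

Let $N=2^r$ with $r \geq 3$, and let
\[
C=\langle g \rangle \; \subset \; Q=\langle g,j \mid g^{N/2}=j^2,\; jgj^{-1}=g^{-1} \rangle
\]
be the cyclic group of order $N$ and the quaternion group of order $2N$. Let $\chi$ be a faithful character of $C$ and let $t_a$ be the real representation underlying $\chi^a$. The irreducible free representations of $C$ and of $Q$ are the $t_a$ and the $\xi_a=\Ind_C^Q t_a$, where $a$ runs through
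\[
\Gamma=\Gamma_r=(\ZZ/N)^\times/\{\pm 1\}.
\]
This group is cyclic of order $m=N/4$, generated by the class $\gamma$ of $5$. For both groups we regard a difference $\sum x_a t_a$ or $\sum x_a\xi_a$ of free representations as the element $x=\sum x_a [a]$ of $\ZZ\Gamma$. Let $I \subset \ZZ\Gamma$ be the augmentation ideal. For a character $\lambda$ of $\Gamma$ write $|\lambda|$ for its order and $\pi_\lambda=1-\lambda(\gamma)$. Define ideals
\begin{align*}
J_r &= \Big\{ x \in I \;\Big|\; \lambda(x) \in \frac{2m}{|\lambda|}\,\pi_\lambda^2 \cdot \ZZ[\lambda(\gamma)] \ \text{ for all } \lambda \neq 1 \Big\},\\
J'_r &= \{ x \in I^2 \mid 2x \in J_r \}.
\end{align*}
Our main theorem is the following.

\begin{thm} \label{main-thm}
Let $V_1$, $V_2$ be free representations of $Q$ with difference $x \in \ZZ\Gamma$. The following are equivalent.
\begin{enumerate}
\item $V_1$ and $V_2$ are stably equivalent.
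\item $S(V_1)$ and $S(V_2)$ are $Q$-homotopy equivalent, and the restrictions of $V_1$ and $V_2$ to $C$ are stably equivalent.
\item $x \in J'_r$.
\end{enumerate}
\end{thm}

The necessity of the congruences comes from the cyclic group, for which we need the following statement.

\begin{thm} \label{cyclic-thm}
Two free representations of $C$ are stably equivalent if and only if their difference lies in $J_r$.
\end{thm}

Calculations for cyclic $2$-groups were announced in \cite{CSSWW} and given in \cite{HP1}. As far as we can tell they disagree with Theorem \ref{cyclic-thm} when $r \geq 4$: we understand them to give $t_1-t_5$ the order $2^{r-2}$ modulo $T(C)$, whereas we find $2^{r-1}$. We therefore use none of those calculations and prove Theorem \ref{cyclic-thm} in full. The additional obstructions come from Corollary \ref{ind-injective}. From \cite{HP1} we use only the translation of the problem into bounded surgery.

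\begin{cor} \label{main-cor}
Among the stable equivalences of free representations of $Q$, those induced from $C$ form a subgroup of index $2^{N/8}$. The element $\xi_1-\xi_5$ has order $2^{r-2}$ modulo $T(Q)$.
\end{cor}

For example, for the quaternion group of order $16$ the representations $2\xi_1$ and $2\xi_5$ are stably equivalent, although they are induced from representations $2t_1$ and $2t_5$ which are not.

Now let $G$ be any finite $2$-group. The Galois group of a large cyclotomic field permutes its irreducible real representations. An orbit $o$ with more than one element is a free transitive $\Gamma_r$-set for some $r \geq 3$. The choice of a base point identifies its span $\ZZ[o] \subset RO(G)$ with $\ZZ\Gamma_r$, and ideals do not depend on this choice. Let $\theta$ be an irreducible complex character occurring in a member of $o$.

\begin{thm} \label{2-groups}
For a finite $2$-group $G$ we have $T(G)=\bigoplus_o T_o$ with $T_o=T(G) \cap \ZZ[o]$. If $o$ has one element then $T_o=0$. Otherwise
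\begin{enumerate}
\item $T_o=J'_r$ if $\theta$ is of quaternionic type,
\item $T_o=J_r$ if the field $\QQ(\theta)$ contains $\sqrt{-1}$,
\item $2J_r \subset T_o \subset J_r$ in the remaining cases.
\end{enumerate}
\end{thm}

Section \ref{sec:htpy} contains the homotopy classification and generators for the two ideals. In section \ref{sec:ses} we set up the bounded surgery exact sequence and describe the $L$-groups in it. Section \ref{sec:rho} deals with the $\rho$-invariant and the normal invariants. The theorems are proved in section \ref{sec:calc}.

\section{Homotopy classification} \label{sec:htpy}

We orient $t_a$ and $\xi_a$ by the complex structures $\chi^a$ and $\Ind_C^Q\chi^a$, where now $a$ is an odd integer. Let $Z$ denote the subgroup of order $2$ in $C$. It lies in every non-trivial subgroup of $Q$.

\begin{prop} \label{htpy}
Let $V_1$, $V_2$ be free representations of $G=C$ or $G=Q$ with difference $x$. Then $S(V_1)$ and $S(V_2)$ are $G$-homotopy equivalent if and only if $x \in I^2$. This is the case if $V_1$ and $V_2$ are stably equivalent.
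\end{prop}

\begin{proof}
We may assume $x \in I$. The $G$-maps $S(V_2) \ra S(V_1)$ are classified by their degrees. These are the integers congruent modulo $|G|$ to $\prod a^{x_a}$ if $G=C$, and to its square if $G=Q$. Since $x \mapsto \prod a^{x_a}$ induces $I/I^2 \cong \Gamma$, the first claim follows.

Let $h \co V_1 \oplus W \ra V_2 \oplus W$ be a $G$-homeomorphism. It restricts to a homeomorphism of $W^Z$. After composing with the product of the inverse of this restriction and an identity map, we may assume that $h$ is the identity on $W^Z$. Compose $h$ with the cone on a $G$-map $S(V_2) \ra S(V_1)$ of degree $d$. We get a self-map of the one-point compactification $S^{V_1 \oplus W}$ which has degree $\pm d$, and has degree $1$ on the fixed set of every non-trivial subgroup. The congruences in the Burnside ring \cite{tD} give $\pm d \equiv 1 \pmod{|G|}$.
\end{proof}

Let $\tau \in \Gamma_r$ be the class of $1+N/2$, and for $r \geq 4$ let $\gamma'$ be the class of $1+N/4$. Let $\res \co \ZZ\Gamma_r \ra \ZZ\Gamma_{r-1}$ be the projection. Define $\ind \co \ZZ\Gamma_{r-1} \ra \ZZ\Gamma_r$ by $\ind(\res y)=(1+\tau)y$. These maps correspond to restriction and induction for the subgroups $\langle g^2 \rangle \subset C$ and $\langle g^2,j \rangle \subset Q$. In an expression $\ind^k(y)$ the symbols in $y$ refer to $\Gamma_{r-k}$. We put $J_2=J'_2=0$.

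\begin{lem} \label{generators}
\
\begin{enumerate}
\item $J_r=\bigoplus_{k=0}^{r-3} \ind^k\big((1-\tau)I^2\big)$.
\item A $\ZZ\Gamma$-submodule of $I$ which strictly contains $J_r$ contains the element $\sum_{k \in S} \ind^k\big((1-\tau)(1-\gamma)\big)$ for some non-empty set $S \subset \{0,\ldots,r-3\}$.
\item The $\ZZ\Gamma$-module $J'_r$ is generated by $\ind J'_{r-1}$, by $(1-\tau)(1-\gamma)$ and, if $r \geq 5$, by $(1-\gamma')(1-\gamma^2)$.
\item The index of $J_r$ in $J'_r$ is $2^{N/8}$.
\end{enumerate}
\end{lem}

\begin{proof}
The value of $\lambda$ on $\ind^k((1-\tau)y)$ is $2^{k+1}\lambda(y)$ if $|\lambda|=m/2^k$, and $0$ otherwise. Characters of the same order are conjugate, and $\lambda(I^2)=(\pi_\lambda^2)$. This gives (1).

A module $M$ as in (2) has $M/J_r$ a non-zero finite $2$-group. So there is $x \in M \smallsetminus J_r$ with $(1-\gamma)x \in J_r$. Then $\lambda(x) \in 2^{k+1}(\pi_\lambda)$ for $|\lambda|=m/2^k$. As $(\pi_\lambda)/(\pi_\lambda^2)$ has order $2$, part (2) follows.

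The listed elements in (3) lie in $J'_r$ by the definition. For $r=3$ we have $J'_3=I^2=(1-\tau)I$. Let $r \geq 4$ and $x \in J'_r$. The definitions give $\res x \in J_{r-1}$. By (1) we have $\res x=(1-\tau)y_1+\ind x''$ with $y_1 \in I^2$ and $x'' \in J_{r-2}$. Lift $x''$ to $x' \in I^2 \subset \ZZ\Gamma_{r-1}$. Then $x' \in J'_{r-1}$ and $\ind x''=2x'-(1-\tau)x'$. Since $\res\gamma'=\tau$, there is $y \in I^2 \subset \ZZ\Gamma_r$ such that
\[
x-(1-\gamma')y-\ind x' \in I^2 \cap \ker(\res)=(1-\tau)I .
\]
Finally $(1-\gamma)^2=(1-\gamma^2)-2\gamma(1-\gamma)$ and
\[
2(1-\gamma')(1-\gamma)=\ind\big((1-\tau)(1-\gamma)\big)+(1-\tau)(1-\gamma')(1-\gamma).
\]
For $r=4$ the element $(1-\gamma')(1-\gamma^2)$ equals $(1-\tau)(1-\gamma)$. This proves (3).

The same argument shows that $\res$ maps $J'_r$ onto $J_{r-1}$ with kernel $(1-\tau)I$. By (1) it maps $J_r$ onto $2J_{r-1}$ with kernel $(1-\tau)I^2$. The rank of $J_{r-1}$ is $m/2-1$, and (4) follows.
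\end{proof}

\section{The bounded surgery exact sequence} \label{sec:ses}

Let $V_1$, $V_2$ be free representations of a finite group $G$, of dimension $n \equiv 0 \pmod 4$. Let $p \co S(V_1) \ra S(V_2)$ be a $G$-homotopy equivalence and put $X=S(V_2)/G$. For a complex representation $W$ with $n+\dim_\RR W \geq 6$ there is an exact sequence \cite{FP}, \cite[section 3]{HP1}
\begin{equation} \label{ses}
[\Sigma X,\G/\TOP] \ra L^h_{n+\dim W}(\mathcal{C}_{W,G}(\ZZ)) \ra \sS^h_b(S(V_2) \times_G W) \ra [X,\G/\TOP].
\end{equation}
Here $\sS^h_b$ is the structure set bounded over $W/G$. Multiplication by $W$ maps the ordinary surgery sequence of $X$ to (\ref{ses}). It is the identity on normal invariants and a transfer on $L$-groups.

\begin{thm}[{\cite[section 3]{HP1}}] \label{criterion}
\
\begin{enumerate}
\item If $p \times \id_W$ represents the base point of $\sS^h_b$ for some $W$, then $V_1$ and $V_2$ are stably equivalent.
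\item Let $G$ be cyclic and let $V_1$, $V_2$ be stably equivalent. Then, after a common free summand has been added to $V_1$ and $V_2$, there are $p$ and $W$ such that $p \times \id_W$ represents the base point.
\end{enumerate}
\end{thm}

Part (1) holds for every finite group. After adding a trivial summand to $W$, the bounded $h$-cobordism gives a bounded $G$-homeomorphism $S(V_1) \times W \ra S(V_2) \times W$. It extends by the identity on $S(W)$ to the joins $S(V_i \oplus W)$, and one takes cones.

\subsection{Operators}

From now on $L$-groups are quadratic and have the decoration $-\infty$, unless another one is shown. For a ring $R$ and a homomorphism $w \co G \ra \{\pm 1\}$ let $h^G_*(-;R,w)$ be the reduced equivariant homology theory of \cite{DL,BL} with
\[
h^G_n(G/K_+;R,w)=L_n(RK,w).
\]
We omit $R=\ZZ$ and trivial $w$. The group $L_n(\mathcal{C}_{W,G}(\ZZ))$ is $h^G_n(S^W)$, see \cite{HP04} and \cite[section 4]{HP1}. We use the following standard properties; for products compare \cite{Dress,LR}.

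\begin{enumerate}
\item[(a)] There are natural induction and restriction maps. A central element of $G$, acting on a $G$-complex, induces the identity in homology.
\item[(b)] Let $Y$ be a compact smooth $G$-manifold, oriented and with orientation character $w_Y$. The tensor product with its symmetric Poincar\'e chain complex is a natural map
\[
h^G_n(A;R,w) \ra h^G_{n+\dim Y}(A \wedge Y/\partial Y;R,ww_Y).
\]
It is additive and multiplicative in $Y$, and is compatible with induction and restriction. It is also compatible with the collapse of $Y$ onto an invariant submanifold of codimension $0$. The manifold $G/K$ gives $\Ind_K^G\Res_K^G$.
\item[(c)] Let $Y$ be closed and of even dimension, with $w_Y$ trivial. The product with $Y$, followed by the projection of $Y$ to a point, is the tensor product with the equivariant intersection form of $Y$. We denote this operator by $[Y]$.
\end{enumerate}

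Write $u_W$ for the product with the disk $D(W)$. It is the transfer mentioned above. Write $a_W$ for the map induced by $S^0 \subset S^W$. (The letters are borrowed from \cite{HHR}.) Suppose that $K$ acts trivially on $W$ and that the top cells of $S^W$ form one orbit $G/K$. Then by (b) the coefficient of $u_Wz$ on this orbit of cells is $\Res_K^G z$.

\begin{defn}
An element $z$ is {\it stably zero} if $u_Wz=0$ for some real representation $W$.
\end{defn}

The stably zero elements form a subgroup. If $z$ is stably zero for a subgroup $K$, then so is $\Ind_K^G z$, because every representation of $K$ is contained in a restricted one. An element which vanishes with decoration $-\infty$ vanishes with decoration $h$ after trivial summands are added to $W$. So Theorem \ref{criterion} takes the following form.

\begin{cor} \label{criterion-2}
\
\begin{enumerate}
\item Suppose that $p/G$ is normally cobordant to the identity, with a surgery obstruction $z \in L_0(\ZZ G)$ which is stably zero. Then $V_1$ and $V_2$ are stably equivalent.
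\item In the situation of Theorem \ref{criterion}(2), $p/G$ is normally cobordant to the identity. The surgery obstruction $z$ of any normal cobordism satisfies $u_W(z-z_0)=0$ for some complex $W$ and some $z_0$ in the image of the assembly map $h^G_0(EG_+) \ra L_0(\ZZ G)$.
\end{enumerate}
\end{cor}

We need three relations between these operators. They are instances of the usual localization of a manifold at the zeros of an equivariant map.

\begin{lem} \label{relations}
\
\begin{enumerate}
\item If $\sigma$ is a real sign representation with kernel $H$, then $u_\sigma \Ind_H^G\Res_H^G=2u_\sigma$.
\item For a one-dimensional complex representation $\theta$ with $\theta^2 \neq 1$ we have
\[
u_\theta \, (2a_\theta u_{\theta^2}-a_{\theta^2}u_\theta)=a_\theta^2a_{\theta^2}.
\]
\item Let $\psi$ be a character of order $4$. Let $G$ act on the curve $Y=\{z_0^4+z_1^4+z_2^4=0\} \subset \CC P^2$ through $\psi$ on the coordinate $z_2$. Then $a_\psi^2[Y]=4a_\psi u_\psi$.
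\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi \co Y \ra U$ be a $G$-map to a representation which has no zeros on $\partial Y$, and has finitely many zeros $y$, each with $d\phi_y$ injective. It defines a map $Y/\partial Y \ra S^U$, which is homotopic to the collapse onto small disks around the zeros followed by the maps $d\phi_y$. By (b), the product with $Y$ followed by $\phi_*$ is the sum of the contributions of these disks. If $Y$ is closed, then $\phi$ is homotopic to the zero map, so this sum equals $a_U[Y]$.

For (1) take $Y=D(\sigma)$ and $\phi(s)=s(4s^2-1)/3$, which is homotopic to the identity relative to the boundary. The origin contributes $-u_\sigma$ and the other two zeros contribute $u_\sigma\Ind\Res$. The sum is $u_\sigma$.

For (2) take the projective plane $Y=P(1 \oplus \theta \oplus \theta^2)$ and the map
\[
\phi=(z_1\bar z_0,\,z_2\bar z_1,\,z_2\bar z_0)/|z|^2 \in \theta \oplus \theta \oplus \theta^2 .
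\]
Its zeros are the three coordinate points. They contribute $a_\theta u_\theta u_{\theta^2}$, $-a_{\theta^2}u_\theta^2$ and $a_\theta u_\theta u_{\theta^2}$. The intersection form is $\langle 1 \rangle$ with the trivial action, so $[Y]=1$.

For (3) take $\phi=(z_2\bar z_0,z_2\bar z_1)/|z|^2 \in \psi \oplus \psi$. It has four zeros, each with tangent representation $\psi$.
\end{proof}

\subsection{The $L$-groups}

Let $\QQ_2$ and $\ZZ_2$ be the $2$-adic numbers and integers. Let $F^G_*(-;w)$ be the homology theory represented by the homotopy fibre of the map from the $L$-spectra over $\Zh$ to those over $\QQ_2$. Write $F_n(K,w)$ for its coefficients. The operators above act on it. The arithmetic square \cite{Ran} gives a map $F^G_* \ra h^G_*$ which commutes with them. For a $2$-group $K$ we have $L_*(\ZZ_2K)=L_*(\FF_2)$ by reduction modulo the radical \cite{Wall73}. So there is an exact sequence
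\begin{equation} \label{arith}
\cdots \ra L_{n+1}(\FF_2) \ra F_n(K) \ra L_n(\ZZ K) \ra L_n(\FF_2) \ra F_{n-1}(K) \ra \cdots
\end{equation}
in which $L_n(\FF_2)$ is $\ZZ/2$ for even $n$ and $0$ for odd $n$.

\begin{lem} \label{twist}
For a sign representation $\sigma$ and $z \in F^G_*(A;w)$ we have $u_\sigma(z-\sigma \otimes z)=0$.
\end{lem}

\begin{proof}
Over $\Zh$ the permutation form on $G/\ker\sigma$ is $\langle 2 \rangle \otimes (1+\sigma)$. Multiply Lemma \ref{relations}(1) by $\langle 2 \rangle$ and use $\langle 2,2 \rangle \cong \langle 1,1 \rangle$.
\end{proof}

Let $K$ be a cyclic $2$-group. Let $\Lambda^\pm(K)$ be the group of virtual characters $\sum s_\theta\theta$ with $s_{\bar\theta}=\pm s_\theta$ which satisfy the following conditions:
\begin{itemize}
\item $s_\theta \in 8\ZZ$ if $\theta$ is real, and $s_\theta \in 2\ZZ$ otherwise;
\item for each $n \geq 4$, the sum of the $s_\theta$ over the characters of order $n$, one from each conjugate pair, is divisible by $4$.
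\end{itemize}

Suppose that $K \subset Q$ contains $Z$. On complexes on which $Z$ acts trivially, $F^K_*$ splits according to the two characters of $Z$. Let $F^{-,K}_*$ be the summand on which the generator of $Z$ acts as $-1$, and let $F^-_n(K,w)$ be its coefficients. Let $\delta$ be the sign representation of $Q$ with kernel $C$.

\begin{prop} \label{L-groups}
Let $K$ be a cyclic or a quaternion $2$-group.
\begin{enumerate}
\item $F_0(K) \cong L_0(\ZZ K)$, and this group is detected by the multisignature.
\item If $K$ is cyclic, then
\[
L_0(\ZZ K)=\Lambda^+(K), \qquad L_1(\ZZ K)=0, \qquad L_2(\ZZ K)=\Lambda^-(K) \oplus L_2(\ZZ),
\]
and the Arf invariant in codimension one gives $H_1(K;\ZZ/2) \cong L_3(\ZZ K)$. If $|K| \geq 4$, then $F^-_n(K)=0$ for odd $n$, and $F_0^-(K)$ consists of the $\sum s_at_a$ with all $s_a$ even and $\sum s_a \equiv 0 \pmod 4$.
\item If $K$ is quaternion, every element of $F_0^-(K)$ has the form $\sum s_a\xi_a$ with all $s_a$ of the same parity. Every choice of even numbers $s_a$ occurs.
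\item Scaling by $g^{N/4}$ gives isomorphisms $F_2^-(K,\delta) \cong F^-_0(K)$ for the subgroups $K \subset Q$ containing $g^{N/4}$. They commute with induction and restriction.
\end{enumerate}
\end{prop}

\begin{proof}
These are routine consequences of the local-global theory of forms \cite{Sch}. The map $L_0(\ZZ) \ra L_0(\FF_2)$ is zero and $L_2(\ZZ) \ra L_2(\FF_2)$ is bijective. By the augmentation, (\ref{arith}) gives
\[
L_0=F_0, \qquad L_1=F_1, \qquad L_2=F_2 \oplus L_2(\ZZ), \qquad L_3=F_3/(\ZZ/2).
\]
The groups $F_*(K)$ split over the simple factors of $\QQ K$. Odd $L$-groups of semisimple $\QQ_2$-algebras vanish. So the even groups consist of the Witt classes over $\Zh K$ which are trivial over $\QQ_2K$.

A factor $\QQ$ contributes $8\ZZ$, $0$, $0$, $\ZZ/2$ in degrees $0$, $1$, $2$, $3$, by the case $K=1$.

Consider a factor $\QQ(\zeta)$ with $\zeta$ of order at least $4$. Scaling by $\sqrt{-1}$ identifies hermitian and skew-hermitian forms. By Landherr's theorem a form is determined by its rank, its signatures and its local discriminants, and the only relation is the product formula. Only the prime above $2$ ramifies over the real subfield, so the discriminants at odd primes can be prescribed freely. Hence the odd $L$-groups of $\Zh[\zeta]$ vanish. Also its Witt group maps onto that of $\QQ_2(\zeta)$. A form in the kernel has even rank and trivial discriminant at all finite primes. For such forms the product formula says that the sum of the signatures is divisible by $4$.

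This gives (2), apart from the generator of the group $L_3(\ZZ K)$, which has order $2$ if $K \neq 1$. The Arf invariant in codimension one is non-zero in it, as one sees by projecting to the group of order $2$ \cite[chapter 13A]{Wall}.

For a quaternion group the factors are matrix rings over real cyclotomic fields $E$ of $2$-power conductor, and one totally definite quaternion algebra. Consider a form over $E$ which is unimodular away from $2$, trivial at $2$, and has zero signatures. It has even rank, and the square root of its discriminant generates an everywhere unramified extension. The class number of $E$ is odd \cite{Was}, so the discriminant is a square. Then the form is trivial at all places, and hence trivial.

Hermitian forms over the quaternion algebra are determined by their rank and their signatures, and each signature is congruent to the rank modulo $2$. This completes (1). Any even signatures are realized by a form induced from $\Zh[\zeta]$. Such a form has even rank, so it is trivial over $\QQ_2$. This proves (3).

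For (4), put $\iota=g^{N/4}$. On the summand in question $\bar\iota=-\iota$, and the $\delta$-twisted involution is $x \mapsto \iota^{-1}\bar x\iota$.
\end{proof}

\section{The $\rho$-invariant} \label{sec:rho}

\subsection{Definitions}

For a root of unity $\zeta \neq 1$ put
\[
f(\zeta)=\frac{1+\zeta}{1-\zeta}, \qquad \eta(\zeta)=\frac{\zeta}{(1-\zeta)^2}, \qquad \text{so that} \qquad f(\zeta)^2=1+4\eta(\zeta).
\]
Let $V$ be a free complex representation and $h \neq 1$. Up to a sign convention, the value $\rho(V)(h)$ of the $\rho$-invariant of $S(V)/G$ is the product of the numbers $f(\zeta)$ over the eigenvalues $\zeta$ of $h$ \cite{AS}.

Suppose that $p \co S(V_1) \ra S(V_2)$ has degree one and that $p/G$ is normally cobordant to the identity. By \cite[chapter 14B]{Wall} the multisignature of the surgery obstruction $z$ is, up to an overall sign,
\begin{equation} \label{z-formula}
z(h)=\rho(V_1)(h)-\rho(V_2)(h) \qquad (h \neq 1).
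\end{equation}
By a connected sum with $E_8$-manifolds we always arrange that $z(1)=0$. In view of Proposition \ref{L-groups}(1) we identify $z$ with this character.

Let $\zeta$ have order $n=2^k \geq 8$, and let $v$ be the valuation at $2$ with $v(1-\zeta)=1$. The number $f(\zeta)$ is a unit, $f(-\zeta)=f(\zeta)^{-1}$, and $f(\zeta) \equiv 1$ modulo $2/(1-\zeta)$. We have $v(\eta(\zeta))=-2$. The identity
\[
\eta(\zeta^a)-\eta(\zeta^b)=\frac{(\zeta^a-\zeta^b)(1-\zeta^{a+b})}{(1-\zeta^a)^2(1-\zeta^b)^2}
\]
gives
\begin{equation} \label{valuations}
v\big(\eta(\zeta)-\eta(\zeta^5)\big)=2, \qquad v\big(\eta(\zeta)-\eta(\zeta^{25})\big) \geq 6 .
\end{equation}

Let $K$ be cyclic of order $n$, with a faithful character $\chi$ and sign character $\sigma$. A real element $\beta \in \ZZ[\zeta]$ can be written uniquely as $b_0+\sum_{0<i<n/4}b_i(\zeta^i+\zeta^{-i})$. Put
\[
[\beta]=b_0+\sum_{0<i<n/4} b_i(\chi^i+\chi^{-i}).
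\]
The character $(1-\sigma)[\beta]$ vanishes off the generators of $K$, and takes the value $2\beta$ where $\chi=\zeta$. We call $\beta$ {\it odd} if $\zeta \mapsto -\zeta$ changes its sign, that is, if $b_i=0$ for all even $i$. Each $\zeta^i+\zeta^{-i}$ with $0<i<n/4$ has positive valuation, and the valuation is $2$ for odd $i$. Hence:
\begin{align}
& v(\beta)>0 \ \text{ if and only if $b_0$ is even;} \label{b0} \\
& \text{for odd $\beta$, $v(\beta) \geq 2$, with equality if and only if $\textstyle\sum b_i$ is odd.} \label{parity}
\end{align}

\subsection{Normal invariants}

\begin{prop} \label{normal}
In the following cases there is a $G$-map $p \co S(V_1) \ra S(V_2)$ of degree one, and $p/G$ is normally cobordant to the identity.
\begin{enumerate}
\item $G=C$, $V_1=t_1 \oplus t_b$ and $V_2=t_c \oplus t_{bc}$, with $b$ odd and $c=1+N/2$.
\item $G=Q$, $V_1=\xi_1 \oplus \xi_{cd}$ and $V_2=\xi_c \oplus \xi_d$, with $c$, $d$ odd and $(c^2-1)(d^2-1)$ divisible by $8N$.
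\end{enumerate}
\end{prop}

\begin{proof}
The maps exist by the degree congruence recalled in the proof of Proposition \ref{htpy}. On a subgroup where $V_1$ and $V_2$ are isomorphic as complex representations, $p$ is homotopic to an isometry.

(1) The normal invariant lies in $H^2(X;\ZZ/2)$. This group injects into the cohomology of the double cover, where the normal invariant vanishes.

(2) The normal invariant is determined by classes in $H^2(X;\ZZ/2)$, $H^6(X;\ZZ/2)$ and $H^4(X;\ZZ)=\ZZ/2N$. The first two groups are isomorphic to $\textup{Hom}(Q,\QQ/\ZZ)$, naturally for quaternion subgroups. So they are detected on the subgroups $\langle g^{N/4},j \rangle$ and $\langle g^{N/4},gj \rangle$, and the first two classes vanish.

The normal invariant is the class of the fibre homotopy equivalence which $p$ induces between the flat bundles of $V_1$ and $V_2$; compare \cite{CS81,Young}. The representations $\xi_a$ extend to the normalizer $\Pin(2)$ of the circle in $S^3$. Raising both complex coordinates to the power $a$ gives a $\Pin(2)$-map $S(\xi_1) \ra S(\xi_a)$ of degree $a^2$. Joins of these give $\Pin(2)$-maps $p_i \co S(2\xi_1) \ra S(V_i)$ of the same odd degree, and $pp_1$ is $Q$-homotopic to $p_2$. So at the prime $2$ our fibre homotopy equivalence is pulled back from $B\Pin(2)$.

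The space $B\Pin(2)$ is an $\RR P^2$-bundle over $BS^3$, and $H^4(B\Pin(2);\ZZ)$ is infinite cyclic. Modulo torsion, the four-dimensional class of $\G/\TOP$ is $\pm\frac{1}{24}$ of the first Pontrjagin class. The first Pontrjagin class of $\xi_a$ is $2a^2$ times a generator. So the class in question is $\pm(c^2-1)(d^2-1)/12$ times a generator, which is zero in $\ZZ/2N$.
\end{proof}

\section{Calculations} \label{sec:calc}

\noindent\textbf{Scheme of the proof.} In subsection \ref{sub:extension} we show that the classes in $F_0^-(C)$ extend to $Q$ over the sphere $S^{3\delta}$. From this we obtain a large supply of stably zero elements of $L_0(\ZZ Q)$. In subsection \ref{sub:existence} we check that the surgery obstructions of the generators of Lemma \ref{generators} are stably zero. In subsection \ref{sub:obstruction} we prove that there are no further similarities for $C$. The theorems are assembled in subsection \ref{sub:proofs}.

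\subsection{Extension from $C$ to $Q$} \label{sub:extension}

A class $\sum s_at_a \in F^-_0(C)$ is in general not a restriction from $Q$, since $\xi_a$ restricts to $2t_a$. This changes after multiplication by $3\delta$.

\begin{prop} \label{extension}
For every $y \in F^-_0(C)$ there is $\wt y \in F^{-,Q}_3(S^{3\delta};\delta)$ whose restriction to $C$ is the threefold suspension of $y$.
\end{prop}

\begin{proof}
We allow $N=4$ in this proof. The sphere $S^{3\delta}$ has one fixed $0$-cell besides the base point, and one orbit $Q/C$ of cells in each of the dimensions $1$, $2$, $3$. Restriction to $C$ gives the coefficient of the top cell. In the spectral sequence of this filtration consider $y \in E^1_{3,0}=F^-_0(C)$.

The differential $d^1$ is the difference between the identity and conjugation by $j$. It vanishes, since the multisignature of $y$ is real. The target of $d^2$ is zero because $F^-_1(C)=0$. So the only obstruction is $d^3y \in F^-_2(Q,\delta)/\Ind F^-_2(C)$. By Proposition \ref{L-groups}(4) we may regard $d^3$ as a homomorphism
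\[
\varphi \co F_0^-(C) \ra F_0^-(Q)/\Ind_C^Q F^-_0(C).
\]
It commutes with restriction to quaternion subgroups containing $j$. We show that $\varphi=0$.

For $N=4$ the group $F_0^-(C)$ is generated by $4t_1$. This is the restriction of $2\xi_1 \in F_0^-(Q)$, so $u_\delta^3(2\xi_1)$ is an extension and $\varphi=0$.

For general $N$, embed $Q$ in the quaternion group of order $4N$. By Proposition \ref{L-groups}(2), $y$ is the restriction of a class for the cyclic group of order $2N$. Hence $\varphi(y)$ is represented by the restriction $\sum s_a\xi_a$ of a class for the larger quaternion group. Each $s_a$ is the sum of two integers of equal parity, so it is even.

Now restrict to $\langle g^{N/4},j \rangle$. The class becomes $(\sum s_a)\xi_1$, and by the case $N=4$ it lies in the induced subgroup $4\ZZ\,\xi_1$. Thus $\sum s_at_a \in F_0^-(C)$, and $\varphi(y)=0$.
\end{proof}

\begin{thm} \label{vanishing}
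Let $N \geq 16$, and let $\alpha$ be the automorphism of $Q$ with $\alpha(g)=g^{1+N/4}$ and $\alpha(j)=j$. Then $\Ind_C^Q(y-\alpha^*y)$ is stably zero for every $y \in F_0^-(C)$.
\end{thm}

\begin{proof}
Take $\wt y$ as in Proposition \ref{extension}. The automorphism $\alpha$ preserves $\delta$, so we can form $e=\wt y-\alpha^*\wt y$. Then
\[
u_\delta^3\Ind_C^Q(y-\alpha^*y)=\Ind_C^Q\Res_C^Q e .
\]
Let $Q'=\langle g^2,j \rangle$, and let $\sigma$ be the sign representation of $Q$ with kernel $Q'$. We apply Lemma \ref{relations}(1) to both $\delta$ and $\sigma$ and obtain
\[
u_\sigma u_\delta \Ind_C^Q\Res_C^Q e=2u_\sigma u_\delta e=u_\sigma u_\delta\Ind_{Q'}^Q\Res_{Q'}^Q e .
\]
So it suffices to show that $\Res_{Q'}^Qe$ is stably zero.

Let $\sigma'$ be the sign representation of $Q'$ with kernel $\langle g^4,j \rangle$. On $Q'$ the automorphism $\alpha$ fixes $\ker\sigma'$ and multiplies the other elements by the generator of $Z$. That generator acts trivially on $S^{3\delta}$, and acts as $-1$ on all modules contributing to $F^-$. On these modules, pulling back along $\alpha$ and tensoring with $\sigma'$ are therefore the same functor. Hence $\Res e=\Res\wt y-\sigma' \otimes \Res\wt y$, which is stably zero by Lemma \ref{twist}.
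\end{proof}

\subsection{Existence of similarities} \label{sub:existence}

\begin{thm} \label{existence-Q}
$J'_r \subset T(Q)$.
\end{thm}

\begin{proof}
The free part of $T(Q)$ is a $\ZZ\Gamma$-module, since the automorphisms of $Q$ permute the $\xi_a$ through $\Gamma$. Stable equivalence is preserved by induction. By Lemma \ref{generators}(3) and induction on $r$, it remains to treat $V_1=\xi_1 \oplus \xi_{cd}$ and $V_2=\xi_c \oplus \xi_d$ in the two cases
\[
\text{(A)} \quad c=1+N/2,\ d=5,\ N \geq 8; \qquad\quad \text{(B)} \quad c=1+N/4,\ d=25,\ N \geq 32 .
\]
Proposition \ref{normal}(2) applies in both. By Corollary \ref{criterion-2}(1) we have to show that the surgery obstruction $z$ is stably zero.

By (\ref{z-formula}), $z$ vanishes outside $C$. So its multisignature is $\Ind_C^Qy$, where $y$ is the class function on $C$ which vanishes at $1$ and is given at $h \neq 1$, with $\zeta=\chi(h)$, by
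\begin{equation} \label{y-formula}
y(h)=\tfrac12\big(f(\zeta)^2f(\zeta^{cd})^2-f(\zeta^c)^2f(\zeta^d)^2\big).
\end{equation}
It vanishes whenever $\zeta^c=\zeta$.

\medskip\noindent\emph{Case (A).} Here $y$ is supported on the generators of $C$. There $2y=R-R^{-1}$ with $R=f(\zeta)^2/f(\zeta^5)^2$. By (\ref{valuations}) we have $R \equiv 1 \pmod 4$. So $y=4\beta$ with $\beta$ real, integral and odd. Thus
\[
z=(1-\sigma)\Ind_C^Q(2[\beta]),
\]
where $\sigma$ is a sign character of $Q$ with $\sigma(g)=-1$. By Proposition \ref{L-groups}(3), $\Ind_C^Q(2[\beta])$ lies in $F^-_0(Q)$. So $z$ is stably zero by Lemma \ref{twist}.

\medskip\noindent\emph{Case (B).} Now $y$ is supported on the elements of orders $N$ and $N/2$. Let $\zeta$ have one of these orders. Write
\[
\eta(\zeta)=\phi(\zeta)+2\eta(\zeta^2), \qquad \phi(\zeta)=\frac{\zeta+\zeta^{-1}}{(\zeta-\zeta^{-1})^2}=-\phi(-\zeta).
\]
Abbreviate $\eta_a=\eta(\zeta^a)$ and $\phi_a=\phi(\zeta^a)$. Then $v(\phi_1)=-2$ and $v(\eta_2)=-4$. By (\ref{valuations}) we have $v(\eta_2-\eta_{2d}) \geq 12$ and $v(\phi_1-\phi_d) \geq 6$. From (\ref{y-formula}) we get
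\begin{gather*}
y=2(\phi_1-\phi_d)-2(\phi_c-\phi_{cd})+\epsilon,\\
\epsilon=4(\eta_2-\eta_{2c}-\eta_{2d}+\eta_{2cd})+8(\eta_1\eta_{cd}-\eta_c\eta_d).
\end{gather*}

\emph{Step 1: the error term.} Let $\zeta$ have order $N$. Then $\zeta^{2c}=-\zeta^2$, so the first bracket in $\epsilon$ equals $2(\phi_2-\phi_{2d})$. The second equals $\eta_1(\eta_{cd}-\eta_c)+\eta_c(\eta_1-\eta_d)$, which has valuation at least $4$. Hence $v(\epsilon)>v(8)$.

Let $\zeta$ have order $N/2$. Then $\zeta^c=-\zeta$, and the first bracket vanishes. The second equals
\[
4(\phi_1\eta_{2d}-\eta_2\phi_d)=4\big(\phi_1(\eta_{2d}-\eta_2)+\eta_2(\phi_1-\phi_d)\big).
\]
Hence $v(\epsilon)>v(32)$.

\emph{Step 2: the main term.} We find $y_0 \in F_0^-(C)$ which is congruent to $2(\phi_1-\phi_d)$ modulo $32$ at the elements of orders $N$ and $N/2$. Put $s=\chi+\chi^{-1}$ and $q=(\chi-\chi^{-1})^2$. There are integral polynomials $A$, $B$, $M$ with
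\begin{gather*}
(\chi^d-\chi^{-d})^2=qA(q), \qquad \chi^d+\chi^{-d}=sB(q),\\
(\chi^{N/4}+\chi^{-N/4})(\chi^{N/8}+\chi^{-N/8})=M(q).
\end{gather*}
The function $M(q)$ vanishes at the elements in question, and there
\[
\phi_1-\phi_d=s \cdot \frac{A(q)-B(q)}{qA(q)}.
\]
Expanding at $\chi=1$ gives
\[
A(0)=d^2, \quad A'(0)=\frac{d^2(d^2-1)}{12}, \quad B(0)=1, \quad B'(0)=\frac{d^2-1}{8}, \quad M(0)=4 .
\]
The ring $\ZZ_{(2)}[q]/(M)$ is local with maximal ideal $(2,q)$. So $A$ is a unit in it. It contains $4/q$, since $M(0)=4$. As $d^2-1=4 \cdot 156$ and $A'(0)-B'(0)$ is even, the element $(A-B)/(qA)$ lies in the maximal ideal. Modulo $16$ it is therefore represented by a polynomial $P \in \ZZ[q]$ with $P(0)$ even.

Put $y_0=2sP(q)$. This character involves only odd powers of $\chi$, so $y_0=\sum s_at_a$ with all $s_a$ even. Evaluation at $1$ gives $\sum s_a=2P(0) \equiv 0 \pmod 4$. Thus $y_0 \in F^-_0(C)$.

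\emph{Step 3.} Put $e=y-(y_0-\alpha^*y_0)$. This class function is real and Galois equivariant, and it is supported on the elements of orders $N$ and $N/2$. By Steps 1 and 2 its values there are $8\beta_0$ and $16\beta_1$, with integral $\beta_0$, $\beta_1$ of positive valuation. Let $C'=\langle g^2 \rangle$, with sign character $\sigma'$. Then
\[
e=(1-\sigma)\,4[\beta_0]+\Ind_{C'}^C\big((1-\sigma')\,4[\beta_1]\big).
\]
By (\ref{b0}) we have $4[\beta_0] \in \Lambda^+(C)$ and $4[\beta_1] \in \Lambda^+(C')$. So $e$ is a stably zero element of $F_0(C)$, by Lemma \ref{twist}. By Proposition \ref{L-groups}(1),
\[
z=\Ind_C^Q(y_0-\alpha^*y_0)+\Ind_C^Qe .
\]
The first summand is stably zero by Theorem \ref{vanishing}.
\end{proof}

The next statement is essentially the existence of the examples in \cite{CS81,CSSW}. We include the short proof.

\begin{prop} \label{existence-C}
$J_r \subset T(C)$.
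\end{prop}

\begin{proof}
By Lemma \ref{generators}(1) it suffices to treat $(1-\tau)I^2$. For $r=3$ this module is generated by $4(t_1-t_5)$, the restriction of $2(\xi_1-\xi_5) \in T(Q)$. For $r \geq 4$ it is generated by $(1-\tau)(1+[b])$ with $b=1$ and $b=25$.

For these elements Proposition \ref{normal}(1) applies. The obstruction $z$ is supported on the generators, where
\[
z=\frac{f(\zeta)^2f(\zeta^b)^2-1}{f(\zeta)f(\zeta^b)}=4\beta, \qquad \beta=\frac{\eta(\zeta)+\eta(\zeta^b)+4\eta(\zeta)\eta(\zeta^b)}{f(\zeta)f(\zeta^b)}.
\]
The number $\beta$ is real and odd. We have $v(\beta) \geq 6$ by (\ref{valuations}) and $v(2) \geq 8$. By (\ref{parity}), $2[\beta] \in F_0^-(C)$. So $z=(1-\sigma)2[\beta]$ is stably zero.
\end{proof}

\subsection{Obstructions for cyclic groups} \label{sub:obstruction}

In this subsection $K$ is a cyclic $2$-group of order at least $4$, with faithful character $\chi$ and with the subgroup $H$ of index $2$. We write $\sigma$ for the sign character of $K$, regarded as a one-dimensional \emph{complex} representation.

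\begin{prop} \label{even}
Let $U=\theta_1 \oplus \theta_2 \oplus \cdots$ be an infinite sum of complex characters whose kernels satisfy $K \neq K_1 \supset K_2 \supset \cdots$ and are all non-trivial. In the cellular spectral sequence for $h^K_*(S^U)$, the term $E^3$ vanishes in odd total degrees. In particular $h^K_n(S^U)=0$ for odd $n$.
\end{prop}

\begin{proof}
Besides the base point, $S^U$ has one fixed $0$-cell, and one orbit $K/K_i$ of cells in each of the dimensions $2i-1$ and $2i$. Let $M$ be a coefficient system on which conjugation acts trivially. The cellular chain complex is
\begin{equation} \label{chain}
M(K) \xleftarrow{\Ind} M(K_1) \xleftarrow{\ 0\ } M(K_1) \xleftarrow{|K:K_1|\Ind} M(K_2) \xleftarrow{\ 0\ } M(K_2) \longleftarrow \cdots
\end{equation}
For $M=\Lambda^\pm$ the maps leaving odd degrees are injective, so the homology lies in even degrees.

By Proposition \ref{L-groups}(2) two other coefficient systems occur. They are $H_0(-;\ZZ/2)$, as a summand of the rows $q \equiv 2$, and $H_1(-;\ZZ/2)$, in the rows $q \equiv 3 \pmod 4$. It suffices to show that $d^2$ maps the homology of the first isomorphically onto that of the second.

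Choose a map $\Sigma^2H\ZZ/2 \ra \mathbb{L}(\ZZ)$ which is bijective on $\pi_2$ \cite{TW}. Followed by assembly, it compares this $d^2$ with the differential $d^2 \co E^2_{p,0} \ra E^2_{p-2,1}$ in the cellular spectral sequence for the reduced mod $2$ Borel homology of $S^U$. That spectral sequence converges to zero, because $S^U$ is contractible.

For non-trivial cyclic $2$-groups, a proper inclusion induces the identity of $H_q(-;\ZZ/2)=\ZZ/2$ for even $q$, and zero for odd $q$. So by (\ref{chain}) we have $E^2_{p,q}=\ZZ/2$ if $q$ is even and $p \geq 2$, or if $q$ is odd and $p \geq 0$. The other terms vanish. The cap product with the generator of $H^2(K;\ZZ/2)$ identifies the rows $q+2$ and $q$ and commutes with $d^2$.

Suppose that $p \geq 2$ is minimal such that $d^2$ vanishes on $E^2_{p,0}$. Then $d^2 \co E^2_{p',q} \ra E^2_{p'-2,q+1}$ is bijective for all $2 \leq p'<p$ and all even $q$. So $E^3$ vanishes in the columns $\leq p-3$. Hence $E^2_{p,0}$ survives, which is a contradiction.
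\end{proof}

Put $\mathcal{E}=S^{\infty\chi^2}$. It is contractible as a space, so $EK_+ \wedge \mathcal{E}$ is $K$-contractible. For a complex representation $W$, the free summands of $W$ therefore do not change the $K$-homotopy type of $S^W \wedge \mathcal{E}$. The trivial summands give an even suspension. So Proposition \ref{even} shows that $h^K_n(S^W \wedge \mathcal{E})=0$ for odd $n$.

\begin{cor} \label{ind-injective}
Let $|K| \geq 8$ and let $W$ be complex. Then $\Ind_H^K \co h^H_n(S^W \wedge \mathcal{E}) \ra h^K_n(S^W \wedge \mathcal{E})$ is injective for even $n$.
\end{cor}

\begin{proof}
Put $A=S^W \wedge \mathcal{E}$. The induction map is the composition
\[
h^K_n(K/H_+ \wedge A) \ra h^K_n(S(\sigma)_+ \wedge A) \ra h^K_n(A).
\]
The second map is injective, because $h^K_{n+1}(S^\sigma \wedge A)=0$.

The circle $S(\sigma)$ is the mapping torus of the translation $t$ of $K/H$ by a generator. So the kernel of the first map is the image of $1-(t \wedge \id)_*$. The generator acting diagonally on $K/H_+ \wedge A$ induces the identity, by property (a). Its action on $A$ is $K$-homotopic to the identity, since $A$ is the sphere of a sum of complex characters. Hence $(t \wedge \id)_*=1$.
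\end{proof}

Put $\Phi^K_*=h^K_*(S^{\infty\sigma})$. The space $S^{\infty\sigma}$ is $H$-contractible. So classes induced from proper subgroups vanish in $\Phi^K_*$, and $a_\theta$ acts invertibly for every character $\theta \neq 1$. We use the $a_\theta$ to regard the $u_W$ as endomorphisms of $\Phi^K_*$.

\begin{prop} \label{nonzero}
Let $|K|=n \geq 8$ and let
\[
z=(1-\sigma)\sum_{0 \leq i<n/4}c_i(\chi^i+\chi^{-i}),
\]
where all $c_i$ are even, $c_0 \in 4\ZZ$, and $\sum_{i \text{ odd}}c_i \equiv 2 \pmod 4$. Then $z \in \Lambda^+(K)$, and $u_Wz \neq 0$ in $\Phi^K_*$ for every complex representation $W$.
\end{prop}

\begin{proof}
Embed $K$ in the cyclic group $\wt K$ of order $2n$, extend $\chi$ to a faithful character $\wt\chi$, and put $\psi=\wt\chi^{\,n/2}$. This character has order $4$ and kernel $H$, and it restricts to $\sigma$. Define
\begin{align*}
\wt z&=\sum c_i\big((1-\psi)\wt\chi^{\,i}+(1-\psi^{-1})\wt\chi^{\,-i}\big),\\
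w_0&=\sum c_i\big((1+\psi)\wt\chi^{\,i}-(1+\psi^{-1})\wt\chi^{\,-i}\big).
\end{align*}
For $0<i<n/4$ the characters $\wt\chi^{\,i}$ and $\psi\wt\chi^{\,i}$ have the same order. Hence $\wt z \in \Lambda^+(\wt K)$ and $w_0 \in \Lambda^-(\wt K)$. The element $\wt z$ restricts to $z$ on $K$, so $z \in \Lambda^+(K)$. It restricts to $0$ on $H$. Off $H$ we have $w_0=f(\psi)\wt z$.

Consider $u_\psi\wt z \in h_2^{\wt K}(S^\psi)$. Its coefficient on the $2$-cells is $\Res_H\wt z=0$. The $1$-cells contribute $L_1(\ZZ H)=0$. So $u_\psi\wt z=a_\psi\wt w$ for some $\wt w \in L_2(\ZZ\wt K)$.

By Lemma \ref{relations}(3), $4\wt w-[Y]\wt z$ is annihilated by $a_\psi^2$. It therefore comes from the homology of $S(2\psi)$, and its multisignature vanishes off $H$. Off $H$ the equivariant signature of $Y$ is $\pm4f(\psi)$, by the $G$-signature theorem \cite{AS}. So the multisignature of $\pm\wt w$ differs from $w_0$ by an element of $\Lambda^-(\wt K)$ supported on $H$. Such an element is $\Ind_H^{\wt K}y$, where $y$ has even multiplicities.

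Put $w=\Res_K\wt w$. Then $u_\sigma z=a_\sigma w$, and the multisignature of $\Res_Hw$ is
\[
\pm\Big(2\sum c_i(\chi^i-\chi^{-i})+4y\Big).
\]
The faithful characters of $H$ are represented up to conjugation by the $\chi^i$ with $i$ odd and $0<i<n/4$. The sum of their multiplicities in this element is congruent to $4$ modulo $8$. So the element does not lie in $2\Lambda^-(H)$.

For $k \geq 1$ the class $u_\sigma^kw$ has coefficient $\Res_Hw$ on the top cells of $S^{k\sigma}$. In the spectral sequence for $\Phi^K_*$ it therefore has a non-zero component in the summand $\Lambda^-(H)/2\Lambda^-(H)$ of $E^2_{2k,2}$; see (\ref{chain}). It is not hit by $d^2$, since $L_1=0$. It is not hit by a higher differential, by Proposition \ref{even}. Thus $u_\sigma^kz \neq 0$ for all $k$.

A trivial summand of $W$ acts as a suspension. For $\theta \neq 1,\sigma$ the operator $u_\theta$ is invertible on $\Phi^K_*$, by Lemma \ref{relations}(2).
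\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic-thm}]
The free part of $T(C)$ is a $\ZZ\Gamma$-submodule of $I$, and it contains $J_r$ by Proposition \ref{existence-C}. Suppose that it is larger. Then it contains an element as in Lemma \ref{generators}(2). Let $C_k \subset C$ be the subgroup of index $2^k$, and put $c_k=1+|C_k|/2$. The element is the difference of
\[
V_1=U \oplus \bigoplus_{k \in S}\Ind_{C_k}^C(\chi \oplus \chi^{5c_k}), \qquad V_2=U \oplus \bigoplus_{k \in S}\Ind_{C_k}^C(\chi^{c_k} \oplus \chi^{5}).
\]
Here $U$ is a free complex representation of even complex dimension, large enough for Theorem \ref{criterion}(2). All weights outside $U$ are congruent to $1$ modulo $4$, so the homotopy equivalence $p$ has degree $+1$. Let $z$, $z_0$ and $W$ be as in Corollary \ref{criterion-2}(2).

We evaluate (\ref{z-formula}). The representations agree on the subgroup of order $4$, so $z$ vanishes there. Let $h$ generate $C_k$ with $k \leq r-3$, and put $\zeta=\chi(h)$.
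\begin{itemize}
\item A summand with index $l>k$ contributes the factor $1$ to both $\rho$-invariants, since $f(\zeta')f(-\zeta')=1$.
\item The summands with index $l<k$ and the summand $U$ contribute the same factor $\kappa$ to both. It is a real unit, congruent to $1$ modulo $2/(1-\zeta)$.
\end{itemize}
So $z(h)=0$ if $k \notin S$. If $k \in S$, then with $R=f(\zeta)/f(\zeta^5)$ we have
\[
z(h)=\kappa\,(R^{2^k}-R^{-2^k})=\kappa\,(R-R^{-1})\prod_{i=0}^{k-1}(R^{2^i}+R^{-2^i}).
\]
By (\ref{valuations}), $v(R^2-1)=v(4)+2$. So each factor of the last product has valuation $v(2)$. Hence $z(h)=2^k \cdot 4\kappa\beta'$, where $\beta'$ is real and odd and $v(\beta')=2$.

Put $\beta_k=\kappa\beta'$. Then $(\beta_k-\beta')/2$ is real and has positive valuation. By (\ref{b0}) and (\ref{parity}), the character $z_k=(1-\sigma)2[\beta_k]$ of $C_k$ satisfies the hypotheses of Proposition \ref{nonzero}. Moreover
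\[
z=\sum_{k \in S}\Ind_{C_k}^Cz_k \quad \text{in } L_0(\ZZ C).
\]

Let $k$ be the least element of $S$ and put $K=C_k$. Then $z=\Ind_K^Cz'$, where $z'-z_k$ is induced from proper subgroups of $K$. The class $z_0$ vanishes in $h^C_0(\mathcal{E})$. So $\Ind_K^C(u_Wz')=0$ in $h^C_*(S^W \wedge \mathcal{E})$. Repeated use of Corollary \ref{ind-injective} gives $u_Wz'=0$ in $h^K_*(S^W \wedge \mathcal{E})$. Smashing with $S^{\infty\sigma}$ we obtain $u_Wz_k=0$ in $\Phi^K_*$. This contradicts Proposition \ref{nonzero}.
\end{proof}

\subsection{Proofs of the main results} \label{sub:proofs}

\begin{proof}[Proof of Theorem \ref{main-thm}]
By Proposition \ref{htpy}, (1) implies (2). The representation $\xi_a$ restricts to $2t_a$, so (2) implies (3) by Proposition \ref{htpy} and Theorem \ref{cyclic-thm}. By Theorem \ref{existence-Q}, (3) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
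Induction from $C$ is the identity of $\ZZ\Gamma$. So the first claim is Lemma \ref{generators}(4). The element $n(1-\gamma)$ lies in $I^2$ exactly when $m$ divides $n$, and $m(1-\gamma) \in J'_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2-groups}]
The subgroups $T(-)$ are preserved by restriction, induction and inflation, and by taking the fixed points of a normal subgroup. We use Roquette's theorem in the form of \cite{Ford}. It says that an irreducible character $\theta$ of $G$ is induced from a character $\theta'$ of a subgroup $K$, such that $\QQ(\theta')=\QQ(\theta)$ and $P=K/\ker\theta'$ is cyclic, quaternion, dihedral or semidihedral.

Inflation followed by induction is then a bijection from the faithful irreducible real representations of $P$ onto the orbit $o$. Given $x \in RO(G)$, restrict it to $K$ and take the fixed points of $\ker\theta'$. If $P \neq 1$, subtract the fixed points of the central involution of $P$. By Frobenius reciprocity the result corresponds to the component of $x$ in $\ZZ[o]$. Hence $T(G)=\bigoplus T_o$, and $T_o$ is identified with the faithful part of $T(P)$.

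If $o$ has one element, then $T_o=0$ by invariance of dimension. Otherwise cases (1) and (2) are those where $P$ is quaternion and cyclic. They follow from Theorems \ref{main-thm} and \ref{cyclic-thm}.

Let $P$ be dihedral of order $2N$. Its faithful irreducible representations restrict to the $t_a$, and $t_a$ induces to twice an irreducible representation. So $2J_r \subset T_o \subset J_r$.

Let $P$ be semidihedral of order $4N$. Restriction to the cyclic subgroup of order $2N$ is the map $\ind$, and $\ind x \in J_{r+1}$ if and only if $x \in J_r$. Induction from the cyclic subgroup $\langle g \rangle$ of order $N$ in it is multiplication by $2$. The same bounds follow.
\end{proof}

\end{document}
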